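\documentclass[draft,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\OPT}{\mathrm{OPT}}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Problem}{Problem}
\newtheorem{Remark}{Remark}
\newtheorem{Propo}{Proposition}
\begin{document}

\title{The Approximation Threshold of Weighted Sum Rate Optimization
for Linearly Precoded Cognitive Radio MIMO Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies weighted sum rate maximization for a multiple input
multiple output (MIMO) broadcast channel (BC) with $N$ transmit antennas,
under a sum power constraint and any number of interference constraints.
With dirty paper coding, this problem is solved by BC-MAC duality. We
determine how well it can be solved in polynomial time with linear
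precoding. We first bound the optimal value by an integral of sum mean
square error problems, each of which has a convex dual. Mapping their
solutions to zero-forcing precoders, we obtain a deterministic algorithm
that comes within a factor $O(\log N)$ of the global optimum for all
channels, weights and constraints, and within $(1+o(1))\ln N$ for equal
weights. We then show that, unless $\mathrm{NP}=\mathrm{ZPP}$, no
polynomial time algorithm attains the factor $(1-\epsilon)\ln N$, even with
equal weights, single-antenna users and only a sum power constraint. Thus
$\ln N$ is the exact approximation threshold of the sum rate problem. In
fact, it is hard to distinguish channels on which linear precoding achieves
almost the whole sum capacity from channels on which it achieves only about
a $1/\ln N$ fraction of it.
\end{abstract}

\begin{IEEEkeywords}
Approximation algorithm, broadcast channel, cognitive radio, hardness of
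approximation, linear precoding, MIMO, sum rate maximization.
\end{IEEEkeywords}

\section{Introduction}

In a cognitive radio (CR) network, a secondary base station (BS) may use a
licensed band as long as the interference it creates at the primary users
(PUs) stays below given thresholds. Zhang, Xin and Liang \cite{ZXL} showed
how to maximize the weighted sum rate of the secondary users (SUs) when the
BS uses dirty paper coding (DPC). Their method is a duality between the BC
and a multiple access channel (MAC). Deployed systems use linear precoding
instead of DPC, and for linear precoding no convex reformulation is known,
even when there is no PU \cite{survey}. In this paper, we find the best
guarantee that an efficient algorithm can give for this problem.

\subsection{System Model and Problem Formulation}

A BS with $N$ antennas serves $K$ SUs with $N_r$ antennas each. SU$_i$
receives
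\begin{equation*}
\bs y_i=\bs H_i\bs x+\bs z_i,\qquad \bs z_i\sim\mathcal{CN}(\bs 0,\bs I).
\end{equation*}
Under linear precoding, $\bs x$ is a sum of independent Gaussian signals
with covariance matrices $\bs Q_1,\ldots,\bs Q_K$, and each SU treats the
signals of the others as noise. Put $\bs Q=\sum_i\bs Q_i$,
$\bs S_i=\bs H_i\bs Q_i\bs H_i^\dagger$ and
$\bs C_i=\bs H_i(\bs Q-\bs Q_i)\bs H_i^\dagger$. The rate of SU$_i$ is
\begin{equation*}
r_i=\ln\frac{|\bs I+\bs C_i+\bs S_i|}{|\bs I+\bs C_i|}
=\sum_j\ln(1+\sigma_{i,j}),
\end{equation*}
where the $\sigma_{i,j}$ are the eigenvalues of
$(\bs I+\bs C_i)^{-1}\bs S_i$. They are the signal to interference plus
noise ratios (SINRs) of its data streams.

\begin{Problem}[Main Problem]\label{p:main}
Given weights $w_i>0$, matrices $\bs A_m\succeq0$ with $\bs A_1=\bs I$, and
thresholds $P_m>0$, find
\begin{align}
\OPT=\max_{\bs Q_1,\ldots,\bs Q_K\succeq0}~&\sum_{i=1}^Kw_ir_i\notag\\
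\text{subject to }~&\tr(\bs A_m\bs Q)\le P_m,\quad m=1,\ldots,M.
\label{eq:cons}
\end{align}
\end{Problem}

The first constraint limits the sum power. A PU with channel $\bs h_o$
corresponds to $\bs A_m=\bs h_o\bs h_o^\dagger$, and per-antenna
constraints have the same form. We assume that some $\bs H_i$ is nonzero.

\begin{Remark}
The data have rational real and imaginary parts, written in binary, and
running times are measured against the length of this input. An algorithm
has \emph{ratio} $a$ if it always returns feasible covariance matrices
whose weighted sum rate is at least $\OPT/a$. No additive loss is allowed,
so such a guarantee has content at every signal to noise ratio (SNR).
\end{Remark}

\subsection{Related Work}

DPC \cite{Costa} achieves the capacity region of the MIMO-BC \cite{WSS}.
Its optimization under several linear constraints was treated by duality in
\cite{ZXL,YuLan,ZZLXP,Huh}, and \cite{Huh} also optimizes zero-forcing (ZF)
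precoders for a given set of users. For Problem \ref{p:main}, the standard
methods are the weighted minimum mean square error (MMSE) algorithm
\cite{Christensen,Shi} and fractional programming \cite{ShenYu}. Their
guarantee is convergence to a stationary point. Branch and bound
\cite{Joshi} reaches the optimum but has no polynomial time bound. Greedy
user selection is asymptotically optimal for a large number of randomly
fading users \cite{Yoo}. We know of no earlier polynomial time algorithm
with a logarithmic ratio for arbitrary channels.

The NP-hardness results usually quoted for Problem \ref{p:main} are those
of \cite{LuoZhang,LiuDaiLuo}. They concern interference channels, where the
transmitters cannot cancel interference jointly, and they do not determine
the approximability of the BC.

Several of our tools come from earlier work. Minimizing the sum of the mean
square errors (MSEs) under a sum power constraint is convex in the dual MAC
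\cite{SSB}, and iterative duality methods for other power constraints
appear in \cite{Bogale}. Our version absorbs the constraints into the noise
covariance of the MAC, as in \cite{ZXL,YuLan}. Writing a rate as an
integral of MSEs is the Gaussian case of \cite{GSV}. Streams are selected
by the restricted invertibility principle of Bourgain and Tzafriri
\cite{BT}, in the form due to Spielman and Srivastava \cite{SS}. The
hardness proof starts from the label cover theorem of Dinur and Steurer
\cite{DS}. Sweeping a single threshold, and building hard instances from
many competing scales, are ideas known from envy-free pricing and unique
coverage \cite{Guruswami,Demaine,CCKK}.

\subsection{Contribution}

Our results are as follows.
\begin{enumerate}
\item Problem \ref{p:main} has a deterministic polynomial time algorithm
with ratio $O(\log N)$. The ratio does not depend on $K$, $N_r$, $M$, the
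channels or the weights. For equal weights it is $(1+o(1))\ln N$, and it is
also at most $(1+o(1))\ln\ln\mathrm{SNR}$, whatever $N$ is (Proposition
\ref{prop:alg}).

\item Unless $\mathrm{NP}=\mathrm{ZPP}$, no polynomial time algorithm has
ratio $(1-\epsilon)\ln N$ for a fixed $\epsilon>0$, even when $N_r=M=1$ and
all weights are equal (Proposition \ref{prop:hard}). Here ZPP is the class
of problems solvable without error in expected polynomial time. The
threshold is therefore $\ln N$ for the sum rate, including the leading
constant, and $\Theta(\log N)$ for the weighted sum rate.

\item The same gap holds relative to the sum capacity. Although the DPC
optimum is easy to compute, it is hard to decide whether linear precoding
loses almost nothing against it or almost everything.
\end{enumerate}

\subsection{Organization and Notation}

Section \ref{s:dual} bounds Problem \ref{p:main} by sum MSE problems and
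solves them by duality. Section \ref{s:map} maps their solutions to ZF
precoders, and Section \ref{s:alg} gives the complete algorithm. Section
\ref{s:hard} proves the matching hardness result, and Section
\ref{s:concl} concludes. Some proofs are placed in the Appendix.

Matrices and vectors are in boldface, $(\cdot)^\dagger$ is the conjugate
transpose, and $|\cdot|$ is the determinant of a matrix or the size of a
set. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.
Rates are in nats.

\section{Relaxation and Duality}\label{s:dual}

We replace the rates by MSEs and give each SU an artificially raised noise
level. The resulting problem can be solved exactly. Its values at different
noise levels together bound $\OPT$.

\subsection{A Sum MSE Problem with Raised Noise}

Let $D=\max(N,N_r)$. Write $\bs Q_i=\bs V_i\bs V_i^\dagger$ with $\bs V_i$
of size $N\times D$, and put $\bs V=[\bs V_1,\ldots,\bs V_K]$. We call
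$\bs V$ feasible if $\bs Q=\bs V\bs V^\dagger$ satisfies \eqref{eq:cons}.
Let $\bs G=(\bs G_1,\ldots,\bs G_K)$ be receive filters of size
$N_r\times D$, and let $\bs F$ be the $KD\times N$ matrix with block rows
$\bs G_i^\dagger\bs H_i$. For noise levels
$\bs\gamma=(\gamma_1,\ldots,\gamma_K)$ with all $\gamma_i\ge1$, define
\begin{equation*}
J_{\bs\gamma}(\bs G,\bs V)=2\operatorname{Re}\tr(\bs F\bs V)
-\|\bs F\bs V\|_F^2-z,\qquad z=\sum_i\gamma_i\|\bs G_i\|_F^2 .
\end{equation*}
Then $KD-J_{\bs\gamma}$ is the sum MSE when SU$_i$ has noise variance
$\gamma_i$.

\begin{Problem}[Sum MSE Problem]\label{p:mse}
Find $f(\bs\gamma)=\max J_{\bs\gamma}(\bs G,\bs V)$ over all $\bs G$ and
all feasible $\bs V$.
\end{Problem}

We record two properties. First, let $s_l$ be the singular values of
$\bs F\bs V$, at most $N$ of which are nonzero. Put $\phi(s)=2s-s^2$ for
$s\le1$ and $\phi(s)=1$ for $s>1$. Then
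\begin{equation}\label{eq:sv}
J_{\bs\gamma}(\bs G,\bs V)\le\sum_l(2s_l-s_l^2)-z
\le\sum_l\phi(s_l)-z\le N-z .
\end{equation}
Second, $J_{\bs\gamma}$ is a sum of $K$ concave quadratic terms, and the
$i$th term involves no filter other than $\bs G_i$. Its maximum over
$\bs G_i$ is
$e_i(\gamma_i)=\tr\big(\bs S_i(\gamma_i\bs I+\bs C_i+\bs S_i)^{-1}\big)$.
Since
$\bs I+\bs C_i\preceq\gamma_i\bs I+\bs C_i\preceq\gamma_i(\bs I+\bs C_i)$,
\begin{equation}\label{eq:sandwich}
\sum_j\frac{\sigma_{i,j}}{\gamma_i+\sigma_{i,j}}\le e_i(\gamma_i)
\le\sum_j\frac{\sigma_{i,j}}{1+\sigma_{i,j}}\le r_i .
\end{equation}

\subsection{BC-MAC Duality for the Sum MSE Problem}

\begin{Propo}\label{prop:dual}
Put $\bs X_i=\bs G_i\bs G_i^\dagger$,
$\bs B=\sum_i\bs H_i^\dagger\bs X_i\bs H_i$ and
$\bs R=\sum_mq_m\bs A_m$. The maximum of $J_{\bs\gamma}(\bs G,\bs V)$ over
feasible $\bs V$ equals
\begin{equation}\label{eq:psi}
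\psi(\bs X)=\inf_{q_1,\ldots,q_M>0}\Big\{\sum_mq_mP_m
+\tr\big(\bs B(\bs R+\bs B)^{-1}\big)\Big\}-\sum_i\gamma_i\tr\bs X_i ,
\end{equation}
which is concave in $\bs X=(\bs X_1,\ldots,\bs X_K)$. Hence Problem
\ref{p:mse} can be solved to accuracy $\xi$ in time polynomial in the input
length and $\ln(1/\xi)$.
\end{Propo}

\begin{IEEEproof}
For fixed $\bs G$, we maximize a concave quadratic function of $\bs V$
under convex quadratic constraints, and $\bs V=\bs 0$ is strictly feasible.
So strong duality holds. As $\bs F^\dagger\bs F=\bs B$, the Lagrangian is
\begin{equation*}
2\operatorname{Re}\tr(\bs F\bs V)
-\tr\big(\bs V^\dagger(\bs R+\bs B)\bs V\big)+\sum_mq_mP_m-z .
\end{equation*}
Increasing $q_m$ by $\delta$ increases the dual function by at most
$\delta P_m$, so positive multipliers suffice. For these $\bs R\succ0$, and
the maximizer $\bs V=(\bs R+\bs B)^{-1}\bs F^\dagger$ gives \eqref{eq:psi}.
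The function
$\tr(\bs B(\bs R+\bs B)^{-1})=N-\tr(\bs R(\bs R+\bs B)^{-1})$ is concave in
$\bs B$, and an infimum of concave functions is concave.

We have $\psi(\bs 0)=0$, and $\psi(\bs X)\le N-\sum_i\tr\bs X_i$ by
\eqref{eq:sv}. It therefore suffices to maximize $\psi$ over
$\bs X_i\succeq0$ with $\sum_i\tr\bs X_i\le N$. Each value of $\psi$, with
a corresponding $\bs V$, is obtained by factoring the $\bs X_i$ and solving
the convex quadratic program above. The ellipsoid method
\cite[Ch.~4]{GLS} then maximizes $\psi$ in the stated time.
\end{IEEEproof}

In \eqref{eq:psi}, the $\bs X_i$ are the transmit covariance matrices of a
dual MAC whose noise covariance is $\bs R$.

\subsection{An Upper Bound on the Weighted Sum Rate}

For $\tau\ge0$, let $\bs\gamma(\tau)$ have entries $e^{\tau/w_i}$, and put
\begin{equation*}
\nu(\tau)=f(\bs\gamma(\tau)).
\end{equation*}
This function is nonincreasing and takes values in $[0,N]$. It serves as a
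fractional count of the streams that can earn weighted rate $\tau$ at the
same time. We also define
\begin{equation*}
T_i=\max\tr(\bs H_i\bs Q\bs H_i^\dagger),\qquad
Z_0=\max_iw_i\ln(1+T_i),\qquad
Z_1=\max\sum_i\frac{w_i\tr\bs S_i}{1+T_i},
\end{equation*}
where the first and last maxima are semidefinite programs over the feasible
set of Problem \ref{p:main}.

\begin{Propo}\label{prop:upper}
These programs yield feasible points with weighted sum rates at least $Z_0$
and at least $Z_1$, respectively. Moreover,
\begin{equation}\label{eq:upper}
\OPT\le Z_1+\int_0^{Z_0}\nu(\tau)\,d\tau .
\end{equation}
\end{Propo}

\begin{IEEEproof}
Serving SU$_i$ alone with a matrix attaining $T_i$ gives
$r_i\ge\ln(1+T_i)$. At every feasible point,
$\bs S_i+\bs C_i\preceq T_i\bs I$, so
$r_i\ge e_i(1)\ge\tr\bs S_i/(1+T_i)$. This proves the first statement.

For the second, take an optimal point of Problem \ref{p:main} and sum over
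$i$ and $j$ the identity
\begin{equation*}
w_i\ln(1+\sigma_{i,j})
=\int_0^{Z_0}\frac{\sigma_{i,j}\,d\tau}{e^{\tau/w_i}+\sigma_{i,j}}
+w_i\ln\big(1+\sigma_{i,j}e^{-Z_0/w_i}\big).
\end{equation*}
By \eqref{eq:sandwich}, the integrands add up to at most $\nu(\tau)$. Since
$e^{-Z_0/w_i}\le1/(1+T_i)$ and $\sum_j\sigma_{i,j}\le\tr\bs S_i$, the last
terms add up to at most $Z_1$.
\end{IEEEproof}

\section{MMSE-to-ZF Covariance Matrix Mapping}\label{s:map}

A solution of Problem \ref{p:mse} tolerates interference as strong as the
raised noise, so its true rates may be small. We now convert it into
interference-free streams. The new total covariance is dominated by the old
one in the semidefinite order, which preserves all $M$ constraints at once.
We use the following weighted complex form of the theorem in \cite{SS} (see
Appendix A for the proof).

\begin{Lemma}\label{lem:rip}
Let $\bs u_l\in\mathbb C^k$ and $\pi_l>0$ satisfy $\sum_l\pi_l=1$ and
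$\sum_l\pi_l\bs u_l\bs u_l^\dagger=\bs I$. For $1\le t<k$, one can find in
polynomial time $t$ of these vectors whose Gram matrix has all eigenvalues
at least $(\sqrt k-\sqrt t)^2$.
\end{Lemma}

Let $\bs\gamma$, $\bs G$ and a feasible $\bs V$ be given. Let $k$ be the
number of singular values of $\bs F\bs V$ that exceed $1/2$, and let
$1\le t<k$.

\medskip
\noindent\underline{\it MMSE-to-ZF Mapping Algorithm:}
\begin{enumerate}
\item Form $\bs Y$ from the $k$ leading right singular vectors of
$\bs F\bs V$, each divided by its singular value;
\item For each nonzero filter column $\bs g_l$, belonging to SU$_{i(l)}$,
set $\pi_l=\gamma_{i(l)}\|\bs g_l\|^2/z$ and
$\bs u_l^\dagger=\bs g_l^\dagger\bs H_{i(l)}\bs V\bs Y/\sqrt{\pi_l}$;
\item Select $t$ indices by Lemma \ref{lem:rip}, and let $\bs U$ have the
selected $\bs u_l^\dagger$ as rows;
\item Output the precoder
$\bs V^{\rm zf}=\frac12(\sqrt k-\sqrt t)\,
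\bs V\bs Y\bs U^\dagger(\bs U\bs U^\dagger)^{-1}$,
assigning its column with index $l$ to SU$_{i(l)}$.
\end{enumerate}

\begin{Lemma}\label{lem:map}
The output is feasible, and its weighted sum rate is at least
\begin{equation*}
\sum_{l\ \rm selected}w_{i(l)}
\ln\Big(1+\gamma_{i(l)}\frac{(\sqrt k-\sqrt t)^2}{4z}\Big).
\end{equation*}
\end{Lemma}

\begin{IEEEproof}
The columns of $\bs F\bs V\bs Y$ are orthonormal, so Lemma \ref{lem:rip}
applies. We have $\|\bs Y\|\le2$ and
$\|\bs U^\dagger(\bs U\bs U^\dagger)^{-1}\|\le1/(\sqrt k-\sqrt t)$. Hence
$\bs V^{\rm zf}(\bs V^{\rm zf})^\dagger\preceq\bs V\bs V^\dagger$, and the
output is feasible.

For a selected $l$, the only nonzero entry of
$\bs g_l^\dagger\bs H_{i(l)}\bs V^{\rm zf}$ is
$\frac12\sqrt{\pi_l}(\sqrt k-\sqrt t)$, in position $l$. The true noise at
the output of $\bs g_l$ has variance $\|\bs g_l\|^2$. So stream $l$ is
received without interference at the stated SNR. The symbols are
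independent, so the rate of an SU is at least the sum of the mutual
informations between each of its symbols and the corresponding filter
output.
\end{IEEEproof}

The mapping is useful when $k$ is large and $z$ is small. Both hold
whenever lowering the noise does not increase $f$ by much.

\begin{Lemma}\label{lem:flat}
Let $J=J_{\bs\gamma}(\bs G,\bs V)$. Suppose that
$f(\bs\gamma')\le(1+\theta)J$, where $\gamma_i'\le\gamma_i/4$ for every $i$
with $\bs G_i\ne\bs 0$. Then $z\le4\theta J/3$ and $k\ge(1-3\theta)J$.
\end{Lemma}

\begin{IEEEproof}
The first bound follows from
$f(\bs\gamma')\ge J_{\bs\gamma'}(\bs G,\bs V)\ge J+3z/4$.

For the second, take a full singular value decomposition
$\bs F\bs V=\bs U_1\operatorname{diag}(s_l)\bs U_2^\dagger$ and put
\begin{equation*}
\bs V'=\bs V\bs U_2\operatorname{diag}\big(1/\max(1,2s_l)\big)
\bs U_1^\dagger .
\end{equation*}
This precoder is feasible, and $2\bs F\bs V'$ is Hermitian with eigenvalues
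$\min(2s_l,1)$. Thus
$f(\bs\gamma')\ge J_{\bs\gamma'}(2\bs G,\bs V')\ge\sum_l\phi(2s_l)-z$.
Comparison with \eqref{eq:sv} gives
\begin{equation*}
\sum_l\big(\phi(2s_l)-\phi(s_l)\big)\le\theta J .
\end{equation*}
All terms are nonnegative, and $\phi(2s)-\phi(s)=2s-3s^2\ge\phi(s)/3$ for
$s\le1/2$. Therefore $J\le\sum_l\phi(s_l)\le k+3\theta J$.
\end{IEEEproof}

For $0<\theta\le1/12$, define
$\kappa(\theta)=\big(\sqrt{1-3\theta}-4\sqrt{\theta/3}\big)^2$. Then
$1/26<\kappa(\theta)<1-3\theta$ and $\kappa(\theta)=1-O(\sqrt\theta)$.

\begin{Corollary}\label{cor:round}
Assume the hypothesis of Lemma \ref{lem:flat} with
$\bs\gamma=\bs\gamma(\tau)$, $\tau>0$ and $0<\theta\le1/12$. If $Z\ge0$ is
at least the weighted sum rate of the mapping's output for every $t$, then
$\kappa(\theta)J\le Z/\tau+1$.
\end{Corollary}

\begin{IEEEproof}
Let $t=\lfloor\kappa(\theta)J\rfloor$. We may assume $t\ge1$. Lemma
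\ref{lem:flat} gives $t<k$ and
$\sqrt k-\sqrt t\ge4\sqrt{\theta J/3}\ge2\sqrt z$. By Lemma \ref{lem:map},
each selected stream earns at least $w_i\ln\gamma_i=\tau$. So
$Z\ge t\tau$.
\end{IEEEproof}

\section{A Complete Algorithm for the Weighted Sum Rate Problem}
\label{s:alg}

We now apply the mapping over a range of noise levels. When the weights are
equal, we normalize them to one.

\medskip
\noindent\underline{\it Noise Sweep Precoding (NSP) Algorithm:}
\begin{enumerate}
\item Compute $Z_0$ and store the two feasible points of Proposition
\ref{prop:upper};
\item Let $\mathcal T$ consist of the numbers $Z_0(25/26)^j$,
$j=0,1,\ldots$, that are at least $Z_0/N$. If the weights are equal, add
the numbers $j\ln4$, $j=0,1,\ldots$, that are at most $Z_0$;
\item For each $\tau\in\mathcal T$:
\begin{enumerate}
\item solve Problem \ref{p:mse} for $\bs\gamma(\tau)$ and store its
precoder;
\item run the MMSE-to-ZF mapping for every $1\le t<k$ and store the
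outputs;
\end{enumerate}
\item Return the stored point with the largest weighted sum rate.
\end{enumerate}

\begin{Propo}\label{prop:alg}
The NSP algorithm runs in polynomial time and has ratio $O(1+\ln N)$ for
Problem \ref{p:main}. For equal weights, its ratio is at most
\begin{equation*}
\ln N_*+O\big(1+(\ln N_*)^{2/3}\big),\qquad
N_*=\min\big\{N,\ 1+\ln(1+\max_iT_i)\big\}.
\end{equation*}
The implied constants are absolute.
\end{Propo}

\begin{IEEEproof}
For unit weights, $Z_0$ is bounded by a polynomial in the input length. So
$|\mathcal T|$ is polynomial, and the running time follows from Proposition
\ref{prop:dual} and Lemma \ref{lem:rip} (see also Remark \ref{rem:prec}).
Let $Z$ be the value returned. Since $Z\ge Z_0$ and $Z\ge Z_1$, it remains
to bound the integral in \eqref{eq:upper}.

\emph{General weights.} Choose $\tau$ to maximize $\tau\nu(\tau)$ among all
the numbers $Z_0(25/26)^j$, $j\ge0$, and let $U$ be the maximum. We show
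that $U\le902Z$. This is clear if $U\le Z_0$. Otherwise $\tau>Z_0/N$, so
$\tau\in\mathcal T$. Let $(\bs G,\bs V)$ be the solution found at $\tau$,
and put $\tau'=25\tau/26$. By the choice of $\tau$,
\begin{equation*}
\nu(\tau')\le\tfrac{26}{25}\,\nu(\tau).
\end{equation*}
Call SU$_i$ heavy if $w_i>\tau/(26\ln4)$. Let $\beta$ be the contribution
of the heavy SUs to $\nu(\tau)=\sum_ie_i(\gamma_i(\tau))$.

If $\beta\ge\nu(\tau)/25$, then by \eqref{eq:sandwich} the stored precoder
$\bs V$ gives
\begin{equation*}
Z\ge\frac{\beta\tau}{26\ln4}\ge\frac{U}{902}.
\end{equation*}
If $\beta<\nu(\tau)/25$, we use the part of the solution that belongs to
the other SUs. For this purpose, Step 3b is understood to be run on $\bs G$
and also on the filters $\tilde{\bs G}$ obtained from $\bs G$ by setting
$\bs G_i=\bs 0$ for all SUs that are heavy at the current $\tau$. We have
\begin{equation*}
J:=J_{\bs\gamma(\tau)}(\tilde{\bs G},\bs V)=\nu(\tau)-\beta
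\ge\tfrac{24}{25}\,\nu(\tau),
\end{equation*}
and so $\nu(\tau')\le\frac{13}{12}J$. Every SU that is not heavy satisfies
$\gamma_i(\tau')\le\gamma_i(\tau)/4$. Corollary \ref{cor:round} with
$\theta=1/12$ gives $J\le26(Z/\tau+1)\le52Z/\tau$, because
$\tau\le Z_0\le Z$. Thus $U\le55Z$ in this case.

By monotonicity of $\nu$, we obtain $x\nu(x)\le\frac{26}{25}U\le940Z$ for
all $0<x\le Z_0$. Using $\nu\le N$ on $[0,Z_0/N]$, we conclude from
\eqref{eq:upper} that $\OPT\le(2+940\ln N)Z$. We have not tried to optimize
this constant.

\emph{Equal weights.} Put $\nu_j=\nu(j\ln4)$ and
$j_*=\lfloor Z_0/\ln4\rfloor$. By \eqref{eq:sandwich}, $\nu_0\le Z$. Fix
$0<\theta\le1/12$ and write $\kappa=\kappa(\theta)$. For $1\le j\le j_*$,
choose $l\in\{0,\ldots,j\}$ to maximize $(1+\theta)^l\nu_l$. Then
$\nu_j\le(1+\theta)^{l-j}\nu_l$.

If $l=0$, this gives $\nu_j\le(1+\theta)^{-j}Z$. If $l\ge1$, then
$\nu_{l-1}\le(1+\theta)\nu_l$, and Corollary \ref{cor:round} gives
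$\kappa\nu_l\le Z/(l\ln4)+1$. The function $(1+\theta)^{l-j}/l$ is
log-convex in $l$, so on $[1,j]$ it is largest at an endpoint. In both
cases,
\begin{equation*}
\kappa\,\nu_j\ln4\le\frac Zj+(1+\theta)^{1-j}Z\ln4+\ln4 .
\end{equation*}
Since also $\nu_j\le N$ and $j_*\ln4\le Z$,
\begin{equation*}
\int_0^{Z_0}\nu(\tau)\,d\tau\le\sum_{j=0}^{j_*}\nu_j\ln4
\le\frac1\kappa\sum_{j=1}^{j_*}\min\Big(N\ln4,\frac Zj\Big)
+O\Big(\frac Z\theta\Big).
\end{equation*}
The last sum is at most
$\int_0^{Z/\ln4}\min(N\ln4,Z/x)\,dx=Z(1+\ln N)$. It is also at most
$\sum_{j\le j_*}Z/j\le Z(1+\ln(1+Z_0))$. Hence
\begin{equation*}
\OPT/Z\le\big(1+O(\sqrt\theta)\big)(1+\ln N_*)+O(1/\theta).
\end{equation*}
Taking $\theta=1/(12+(\ln N_*)^{2/3})$ completes the proof.
\end{IEEEproof}

\begin{Remark}\label{rem:prec}
As is usual in convex programming, the proofs are written for exact
solutions, while the programs and factorizations are computed to a
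polynomial number of bits. An SU whose $\gamma_i$ is too large for this
precision is given the zero filter, which changes $f$ by at most
$T_i/\gamma_i$. Lemma \ref{lem:flat} does not require $(\bs G,\bs V)$ to be
optimal, and it is needed only when $J\ge1$. Rounding, followed by a slight
scaling to restore feasibility, therefore changes $\theta$ and the rates by
exponentially small amounts. These can be made negligible against $Z_0$,
because $\ln(1/Z_0)$ is bounded by a polynomial in the input length.
\end{Remark}

\section{Hardness of the Sum Rate Problem}\label{s:hard}

In this section, we show that the ratio of the NSP algorithm cannot be
improved. Only the simplest case of Problem \ref{p:main} is needed.

\begin{Problem}[Sum Rate Problem]\label{p:sum}
Solve Problem \ref{p:main} with $N_r=1$, $M=1$ and unit weights.
\end{Problem}

We index the SUs by $u$, and write $\bs h_u^\dagger$ for their channels and
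$\sigma_u$ for their SINRs. The sum capacity is denoted by $C_{\rm sum}$.
Exact optimization is already hard at every fixed SNR, under deterministic
reductions (see Appendix B for the proof).

\begin{Propo}\label{prop:exact}
For every fixed rational $\rho>0$, Problem \ref{p:sum} is NP-hard with
$P_1=\rho N$ and unit-norm channels whose entries lie in
$\{0,-\frac13,\frac23\}$.
\end{Propo}

The main result of this section is the following.

\begin{Propo}\label{prop:hard}
For every fixed $\epsilon\in(0,1)$, it is NP-hard under randomized
reductions to distinguish the instances of Problem \ref{p:sum} with
\begin{equation*}
\OPT\ge(1-\epsilon)\,C_{\rm sum}\qquad\text{from those with}\qquad
\OPT\le\frac{1+\epsilon}{\ln N}\,C_{\rm sum}.
\end{equation*}
If a deterministic polynomial time algorithm has ratio $(1-\epsilon)\ln N$
for Problem \ref{p:sum} for all large $N$, then
$\mathrm{NP}=\mathrm{ZPP}$.
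\end{Propo}

The proof splits the antennas into $L$ blocks. A stream sent from block $j$
can carry a rate proportional to $1/j$. If a given label cover instance is
satisfiable, all blocks can be used at their own rates, and the total is a
harmonic sum. Otherwise, interference limits the total to roughly the
first term of this sum.

\subsection{From Label Cover to Subspaces}

A label cover instance is a bipartite multigraph with $n$ edges, in which
each vertex has a set of at most $n$ labels. Each edge $e=(x,y)$ carries a
map $\pi_e$ from the labels of its left vertex $x$ to those of its right
vertex $y$. A labeling satisfies $e$ if $\pi_e$ sends the label of $x$ to
the label of $y$. The value of the instance is the largest fraction of
edges that one labeling satisfies. By \cite[Corollary~1.4]{DS}, for every
constant $c>0$ it is NP-hard to distinguish value $1$ from value at most
$(\ln n)^{-c}$.\footnote{We repeat edges to remove any edge weights and to
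make their number at least the alphabet size. If the maps are partial, we
delete each left label on which an incident map is undefined. An instance
in which a vertex loses all its labels can be rejected at once.} We take
$c=3$ and call the two cases YES and NO.

Fix a positive integer $p$, and define
\begin{equation*}
d=(p+1)n,\qquad L=d^{\,p},\qquad N=dL,\qquad
\eta=\sum_{j=1}^L\frac1j,\qquad\delta=\frac1{p\eta}.
\end{equation*}
Since $\eta\le1+p\ln d$, we may assume that $n$ is so large that
$(\ln n)^{-3}<\delta^2/(p+1)$.

Create $p$ \emph{groups} for each edge, giving $pn$ groups in all. A group
$\alpha$ inherits the left vertex $x(\alpha)$ of its edge and the labels of
that vertex. Assign distinct vectors of the form $(1,s,\ldots,s^{d-1})^T$,
$s=1,2,\ldots$, to the groups and to the pairs $(e,a')$, where $e$ is an
edge and $a'$ is a label of its right vertex. Denote these vectors by
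$\bs c_\alpha$ and $\bs\mu_{e,a'}$. Any $d$ or fewer of them are linearly
independent.

For a group $\alpha$ and one of its labels $a$, let
$W_{\alpha,a}\subseteq\mathbb R^d$ be the span of the following
\emph{generators}: all $\bs\mu_{e',\pi_e(a)}$ such that $e$ is an edge at
$x(\alpha)$ and $e'$ has the same right vertex as $e$.

\begin{Lemma}\label{lem:sub}
In the YES case, there are labels $a(\alpha)$ such that the vectors
$\bs c_\alpha$ and the distinct generators of all the
$W_{\alpha,a(\alpha)}$ are together linearly independent. In the NO case,
$\sum_{\alpha\in I}W_{\alpha,a(\alpha)}=\mathbb R^d$ for every set $I$ of
at least $\delta pn$ groups and every choice of labels.
\end{Lemma}

\begin{IEEEproof}
Under a labeling that satisfies all edges, only one generator occurs for
each edge $e'$. With the $\bs c_\alpha$, this gives $n+pn=d$ vectors, which
are independent.

In the NO case, let $X=\{x(\alpha):\alpha\in I\}$, and keep one of the
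chosen labels at each vertex of $X$. For each neighbor $y$ of $X$, let
$n_y$ be the number of edges from $X$ to $y$, and let $k_y$ be the number
of distinct labels that these edges induce at $y$. Then
$\sum_yn_y\ge\delta n$. The number of distinct generators is at least
$\sum_y\deg(y)k_y\ge\sum_yn_yk_y$. Suppose that it is less than $d$. Give
each $y$ its most frequently induced label. By the Cauchy--Schwarz
inequality, the number of satisfied edges is at least
\begin{equation*}
\sum_y\frac{n_y}{k_y}\ge\frac{(\sum_yn_y)^2}{\sum_yn_yk_y}
\ge\frac{\delta^2n}{p+1},
\end{equation*}
a contradiction. So there are at least $d$ generators, and they span
$\mathbb R^d$.
\end{IEEEproof}

\subsection{From Subspaces to a Broadcast Channel}

There is one SU for each triple $u=(\ell,\alpha,a)$, where
$\ell\in\{1,\ldots,L\}$ is its \emph{level}, $\alpha$ is a group and $a$ is
a label of $\alpha$. Thus $L\le K\le N^2$. Put $W_u=W_{\alpha,a}$. Define
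$\bs a_u\in\mathbb Z^N$, in $L$ blocks of length $d$, as follows:
\begin{itemize}
\item each block $j<\ell$ is a random linear combination of the generators
of $W_u$;
\item block $\ell$ is $\bs c_\alpha$;
\item each block $j>\ell$ is zero.
\end{itemize}
All random coefficients are independent and uniform on
$\{1,\ldots,2^{3K+2}\}$. Let $\bs a_u^{[j]}$ consist of the first $j$
blocks of $\bs a_u$. For a subspace $W\subseteq\mathbb R^d$, let
$W^j\subseteq\mathbb R^{dj}$ be its $j$-fold Cartesian product.

We call the outcome \emph{generic} if the following holds for every $j$,
every $u$ of level greater than $j$, and every set $S$ of other SUs:
\begin{equation}\label{eq:generic}
\bs a_u^{[j]}\in\operatorname{span}\{\bs a_v^{[j]}:v\in S\}
\ \Longrightarrow\
W_u^j\subseteq\operatorname{span}\{\bs a_v^{[j]}:v\in S\}.
\end{equation}
To estimate its probability, condition on the vectors of $S$. If their span
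does not contain $W_u^j$, then it misses some generator placed in some
block. Given all other coefficients, at most one value of the coefficient
of that generator puts $\bs a_u^{[j]}$ in the span. There are at most
$LK2^K\le2^{3K}$ triples $(j,u,S)$. Hence the outcome is generic with
probability at least $3/4$.

Let $\Theta$ be an integer of polynomial bit length that bounds the norms
of all $\bs a_u$, $\bs c_\alpha$ and $\bs\mu_{e,a'}$. Put
$\Gamma=2N\Theta^{N+1}$, and choose an integer
\begin{equation}\label{eq:b}
b\ge N\ln(17\Gamma^2)+9N^2
\end{equation}
that is bounded by a polynomial in $n$. The channel $\bs h_u$ is obtained
by multiplying block $j$ of $\bs a_u$ by $2^{\lceil b/j\rceil}$, for every
$j$. The power limit is $P_1=1$. For fixed $p$, this construction takes
polynomial time.

\subsection{The Gap in the Sum Rate}

Let $S$ be a set of SUs whose vectors $\bs a_u$ are linearly independent.
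For $u\in S$, let $j(u)$ be the least $j$ such that $\bs a_u^{[j]}$ lies
outside the span of the vectors $\bs a_v^{[j]}$, $v\in S\setminus\{u\}$.
This property then holds for all larger $j$ as well. In other words, a beam
that reaches $u$ and avoids the rest of $S$ needs the first $j(u)$ blocks.
The next lemma is the central step.

\begin{Lemma}\label{lem:count}
In the NO case with a generic outcome, every such $S$ satisfies
$\sum_{u\in S}1/j(u)\le d+n$.
\end{Lemma}

\begin{IEEEproof}
Assume that $S$ is nonempty. Let $S_j=\{u\in S:j(u)>j\}$, let $c_j$ be the
number of $u\in S$ with $j(u)=j$, and let $\rho_j$ be the rank of
$\{\bs a_u^{[j]}:u\in S_j\}$. Let $\Omega_j$ be the sum of the spaces $W_u$
over those $u\in S_j$ whose level exceeds $j$. By the definition of $j(u)$,
\begin{equation}\label{eq:rank}
\operatorname{rank}\{\bs a_u^{[j]}:u\in S_{j-1}\}=c_j+\rho_j .
\end{equation}
A linear relation among the $\bs a_u^{[j]}$, $u\in S$, can involve only
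members of $S_j$. So for each $u\in S_j$, the vector $\bs a_u^{[j]}$ is
spanned by those of the other members of $S_j$. By \eqref{eq:generic}, the
span of $\{\bs a_u^{[j]}:u\in S_j\}$ contains $(\Omega_j)^j$. Therefore
\begin{equation}\label{eq:fill}
\rho_j\ge j\dim\Omega_j .
\end{equation}

Let $j_0=\min_{u\in S}j(u)$. Then $c_{j_0}\ge1$ and
$c_{j_0}+\rho_{j_0}\le j_0d$, so \eqref{eq:fill} shows that
$\Omega_{j_0}\ne\mathbb R^d$. By Lemma \ref{lem:sub}, the members of
$S_{j_0}$ of level greater than $j_0$ belong to fewer than $\delta pn$
groups.

Now let $j>j_0$, and consider block $j$ of $\bs a_u$ for
$u\in S_{j-1}\subseteq S_{j_0}$. If the level of $u$ is less than $j$, this
block is zero. If the level equals $j$, it is one of fewer than $\delta pn$
vectors $\bs c_\alpha$. If the level exceeds $j$, it lies in
$\Omega_{j-1}$. Appending block $j$ thus raises the rank by at most
$\dim\Omega_{j-1}+\delta pn$. From \eqref{eq:rank} and \eqref{eq:fill},
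\begin{equation*}
c_j+\rho_j\le\rho_{j-1}+\dim\Omega_{j-1}+\delta pn
\le\frac j{j-1}\,\rho_{j-1}+\delta pn .
\end{equation*}
After division by $j$, these inequalities telescope:
\begin{equation*}
\sum_{j=j_0}^L\frac{c_j}j\le\frac{c_{j_0}+\rho_{j_0}}{j_0}+\delta pn\eta
\le d+n .
\end{equation*}
\end{IEEEproof}

We next pass from ranks to rates. Part 3) below covers all linear
precoders, including those that leave residual interference (see Appendix C
for the proof).

\begin{Lemma}\label{lem:rates}
In units of $b\ln4$ nats, the constructed channel has the following
properties.
\begin{enumerate}
\item For every instance and outcome,
$pn\eta-1\le C_{\rm sum}\le d\eta+1$.
\item In the YES case, $\OPT\ge pn\eta-1$ for every outcome.
\item In the NO case, $\OPT\le d+n+1$ for every generic outcome.
\end{enumerate}
\end{Lemma}

\emph{Proof of Proposition \ref{prop:hard}:} We have
$\eta\ge\ln L=\frac p{p+1}\ln N$. As $n\to\infty$,
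\begin{equation*}
\frac{pn\eta-1}{d\eta+1}\to\frac p{p+1},\qquad
\frac{pn\eta-1}{d+n+1}\ge\Big(\frac{p^2}{(p+1)(p+2)}-o(1)\Big)\ln N .
\end{equation*}
Choose $p$ large in terms of $\epsilon$. By Lemma \ref{lem:rates}, a YES
instance always yields the first alternative of the proposition, and a NO
instance yields the second with probability at least $3/4$.

For such $p$ and large $n$, an algorithm with ratio $(1-\epsilon)\ln N$
returns a point with sum rate above $d+n+2$ units in the YES case. In the
generic NO case, no point has sum rate above $d+n+1$ units. Evaluating the
returned point gives a polynomial time test that accepts every YES instance
and rejects every NO instance with probability at least $3/4$. Hence
$\mathrm{NP}\subseteq\mathrm{coRP}$, which implies
$\mathrm{NP}=\mathrm{ZPP}$. \hfill$\blacksquare$

\begin{Remark}
The channel gains in this reduction have polynomially many bits, so the
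SNRs are extremely large. This is unavoidable for equal weights. By
Proposition \ref{prop:alg}, a gap of $(1-\epsilon)\ln N$ can be hard only
if $\ln(1+\max_iT_i)\ge N^{1-\epsilon-o(1)}$. At bounded SNR, the NSP
algorithm has a constant ratio, while exact optimization remains NP-hard if
the power per antenna is fixed (Proposition \ref{prop:exact}).
\end{Remark}

\section{Conclusions}\label{s:concl}

We have determined the approximability of weighted sum rate maximization
for the linearly precoded CR MIMO-BC. A BC-MAC duality for sum MSE
problems, combined with a sweep over noise levels, gives the ratio
$O(\log N)$ under arbitrary power and interference constraints, and
$(1+o(1))\ln N$ for equal weights. Unless $\mathrm{NP}=\mathrm{ZPP}$, the
first is optimal in order and the second in its leading constant. These are
worst-case results, and we make no claim about average performance or
practical running time. The best constant for unequal weights and a
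deterministic version of the reduction remain open.

\appendix

\subsection{Proof of Lemma \ref{lem:rip}}

This is the barrier argument of \cite{SS}, with sums replaced by weighted
averages. Put $\delta=\sqrt{k/t}-1$ and $b_j=\delta(\sqrt{kt}-j)$, so that
$b_t=(\sqrt k-\sqrt t)^2>0$. Let $\Phi_b(\bs A)=\tr(\bs A-b\bs I)^{-1}$.
After $j$ steps, $\bs A$ is a sum of $j$ matrices
$\bs u_l\bs u_l^\dagger$. We maintain that it has $j$ eigenvalues greater
than $b_j$ and that $\Phi_{b_j}(\bs A)\le-1-1/\delta$. This holds for $j=0$
and $\bs A=\bs 0$.

For $j<t$, write $b=b_j$, $b'=b_{j+1}$ and
$\bs E=(\bs A-b'\bs I)^{-1}$. Summing over the eigenvalues $\lambda$ of
$\bs A$, of which $k-j$ are zero, we have
\begin{equation*}
\Delta:=\Phi_b(\bs A)-\Phi_{b'}(\bs A)
=\sum_\lambda\frac\delta{(\lambda-b)(\lambda-b')}
\ge\frac{\delta(k-j)}{bb'} .
\end{equation*}
A termwise comparison, together with $b\le\delta(k-j)$, gives
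\begin{equation*}
\tr\bs E^2\le\frac\Delta\delta+\frac{\delta(k-j)}{bb'^2}
\le\frac\Delta\delta+\Delta^2\le\Delta(-1-\tr\bs E).
\end{equation*}
Averaging with the weights $\pi_l$ shows that some $\bs u=\bs u_l$
satisfies
\begin{equation*}
\bs u^\dagger\bs E^2\bs u\le\Delta(-1-\bs u^\dagger\bs E\bs u).
\end{equation*}
This forces $\bs u\ne\bs 0$ and $1+\bs u^\dagger\bs E\bs u<0$. By the
Sherman--Morrison formula,
$\Phi_{b'}(\bs A+\bs u\bs u^\dagger)\le\Phi_b(\bs A)$. Also,
$|\bs A+\bs u\bs u^\dagger-b'\bs I|$ and $|\bs A-b'\bs I|$ have opposite
signs. By interlacing, $\bs A+\bs u\bs u^\dagger$ therefore has $j+1$
eigenvalues greater than $b'$. After $t$ steps, the nonzero eigenvalues of
$\bs A$ are those of the required Gram matrix. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{prop:exact}}

We first show that, for unit-norm channels, $\OPT\le N\ln(1+\rho)$, with
equality exactly when $N$ of the channels are orthonormal. Let all noise
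levels equal $\gamma\ge1$, and put $s=\sum_ls_l$. Since
$s\le\|\bs F\|_F\|\bs V\|_F$, we have $z\ge\gamma s^2/(\rho N)$. By
\eqref{eq:sv} and \eqref{eq:sandwich}, every feasible point satisfies
\begin{equation}\label{eq:rational}
\sum_u\frac{\sigma_u}{\gamma+\sigma_u}
\le\max_s\Big(2s-\frac{s^2}N-\frac{\gamma s^2}{\rho N}\Big)
=\frac{N\rho}{\gamma+\rho}.
\end{equation}
Integration against $d\gamma/\gamma$ over $[1,\infty)$ gives the bound. If
equality holds, the two sides of \eqref{eq:rational} are the same rational
function of $\gamma$. Then $N$ of the SINRs equal $\rho$ and the others
vanish. As $\sigma_u\le\tr\bs Q_u$ and the total power is $\rho N$, these
$N$ SUs have $\bs Q_u=\rho\bs h_u\bs h_u^\dagger$ and receive no
interference. So their channels are orthonormal. The converse is immediate.

We reduce from exact cover by 3-sets \cite{GJ}. Given distinct triples in
$\{1,\ldots,N\}$, create three SUs for each triple, with channels
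$\frac13(-1,2,2)$, $\frac13(2,-1,2)$ and $\frac13(2,2,-1)$ supported on it.
These three vectors are orthonormal. Channels of two triples that share one
element are not orthogonal. If the triples share two elements, nine times
the inner product is $5$, $-4$, $2$ or $8$, which is again nonzero. Thus
$N$ orthonormal channels exist if and only if some of the triples partition
$\{1,\ldots,N\}$. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:rates}}

We use two facts about integer vectors of norm at most $\Theta$ in
dimension at most $N$. Both follow from Hadamard's inequality and the
integrality of determinants.
\begin{itemize}
\item[(i)] In an independent family, each vector has distance at least
$\Theta^{-N}$ from the span of the others. Indeed, the squared distance is
a ratio of Gram determinants.
\item[(ii)] A vector in the span of others is a combination of at most $N$
of them, with coefficients of magnitude at most $\Theta^N$, by Cramer's
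rule.
\end{itemize}

\emph{Part 2).} Take the labels of Lemma \ref{lem:sub}, and serve the
$pnL\le N$ SUs $(\ell,\alpha,a(\alpha))$ with power $1/N$ each. The beam of
$(\ell,\alpha,a(\alpha))$ is supported on block $\ell$. Its direction is
the component of $\bs c_\alpha$ orthogonal to all other $\bs c_{\alpha'}$
and to all spaces $W_{\alpha',a(\alpha')}$, including $\alpha'=\alpha$. No
other served SU receives this beam. By (i), its SNR is at least
$4^{b/\ell}/(N\Theta^{2N})\ge4^{b/\ell}/\Gamma^2$. The sum rate is thus at
least $pn\eta\,b\ln4-2N\ln\Gamma$, and \eqref{eq:b} gives the claim.

\emph{Part 1).} Choose arbitrary labels and proceed as above, but make each
beam orthogonal only to the other $\bs c_{\alpha'}$. An SU then receives
interference only from beams of lower levels. DPC in increasing order of
level removes this interference \cite{Costa}, so the same lower bound holds
for $C_{\rm sum}$.

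For the upper bound, let the receivers cooperate and use
$\bs Q\preceq\bs I$. Hadamard's inequality gives
\begin{equation*}
C_{\rm sum}\le\ln\Big|\bs I+\sum_u\bs h_u\bs h_u^\dagger\Big|
\le\sum_{j=1}^Ld\ln\big(1+K\Theta^24^{\lceil b/j\rceil}\big)
\le d\eta\,b\ln4+N\ln(5K\Theta^2).
\end{equation*}
Since $5K\Theta^2\le17\Gamma^2$, the claim follows from \eqref{eq:b}.

\emph{Part 3).} Take any feasible point. By \eqref{eq:sv} and
\eqref{eq:sandwich}, $\sum_u\sigma_u/(1+\sigma_u)\le N$. Let
$S=\{u:\sigma_u\ge8N\}$. Then $|S|\le2N$, and the SUs outside $S$ have
total rate at most $\sum_{u\notin S}\sigma_u\le(1+8N)N\le9N^2$.

For $u\in S$, put
$\bs v_u=\bs Q_u\bs h_u/(\bs h_u^\dagger\bs Q_u\bs h_u)^{1/2}$. Then
$\bs v_u\bs v_u^\dagger\preceq\bs Q_u$ and
$|\bs h_u^\dagger\bs v_u|^2=\bs h_u^\dagger\bs Q_u\bs h_u\ge\sigma_u$. Let
$\bs V_S$ have these vectors as columns, so that $\|\bs V_S\|\le1$. Let
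$\bs E$ have entries $\bs h_u^\dagger\bs v_v/\bs h_u^\dagger\bs v_u$ for
$u,v\in S$. By the definition of the SINR,
\begin{equation*}
\|\bs E-\bs I\|_F^2\le\sum_{u\in S}1/\sigma_u\le1/4 ,
\end{equation*}
and hence $\|\bs E^{-1}\|\le2$. The columns $\tilde{\bs v}_u$ of
$\bs V_S\bs E^{-1}$ therefore satisfy
\begin{equation*}
\|\tilde{\bs v}_u\|\le2,\qquad
|\bs h_u^\dagger\tilde{\bs v}_u|^2\ge\sigma_u,\qquad
\bs h_v^\dagger\tilde{\bs v}_u=0\quad(v\in S\setminus\{u\}).
\end{equation*}
In particular, the vectors $\bs a_u$, $u\in S$, are independent, and
$|S|\le N$.

Fix $u\in S$. By (ii) and the definition of $j(u)$, we can subtract from
$\bs a_u$ a combination of the other $\bs a_v$, $v\in S$, so that the
result vanishes in all blocks $j<j(u)$ and has norm at most
$\Theta+N\Theta^{N+1}\le\Gamma$. Subtracting the same combination of
channels from $\bs h_u$ leaves a vector of norm at most
$2^{\lceil b/j(u)\rceil}\Gamma$, and does not change the inner product with
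$\tilde{\bs v}_u$. Thus $\sigma_u\le16\Gamma^24^{b/j(u)}$. By Lemma
\ref{lem:count},
\begin{equation*}
\sum_u\ln(1+\sigma_u)\le(d+n)\,b\ln4+N\ln(17\Gamma^2)+9N^2 ,
\end{equation*}
and \eqref{eq:b} completes the proof. \hfill$\blacksquare$

\end{document}
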